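\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\mathsf{RC}^{+}}
\newcommand{\Sat}{\textit{Sat}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RCCF}{\ensuremath{\mathcal{RCC}5}}
\newcommand{\RCCE}{\ensuremath{\mathcal{RCC}8}}
\newcommand{\ALCI}{\ensuremath{\mathcal{ALCI}_{\mathcal{RCC}5}}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\dr}{\mathsf{dr}}
\newcommand{\po}{\mathsf{po}}
\newcommand{\pp}{\mathsf{pp}}
\newcommand{\ppi}{\mathsf{ppi}}
\newcommand{\dc}{\mathsf{dc}}
\newcommand{\ec}{\mathsf{ec}}
\newcommand{\tpp}{\mathsf{tpp}}
\newcommand{\tppi}{\mathsf{tppi}}
\newcommand{\ntpp}{\mathsf{ntpp}}
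\newcommand{\ntppi}{\mathsf{ntppi}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\PO}{\mathrel{\mathsf{po}}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\dn}{\langle{\downarrow}\rangle}
\newcommand{\up}{\langle{\uparrow}\rangle}
\newcommand{\ov}{\langle\mathsf{o}\rangle}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pw}{\mathsf{w}}
\newcommand{\Sum}{\mathsf{sum}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\pair}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{Undecidability of the Modal Logics of \RCCF{}\\ over Euclidean and Arbitrary Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modal language $\cM_5$ has operators for the \RCCF-relations between spatial regions: disjointness, partial overlap, proper parthood and its converse. It is a notational variant of the description logic \ALCI. The decidability of its satisfiability problem was left open by Wessel in 2002 and by Lutz and Wolter in 2006. We prove that the problem is undecidable. The operators for disjointness and partial overlap suffice, and the result holds for every class of structures that accommodates all finite arrangements of real intervals. We also answer Lutz and Wolter's question about recursive enumerability: satisfiability is $\Sigma^1_1$-hard over the boxes and over the convex regions of $\R^n$, and $\Sigma^2_1$-complete over the regular closed sets of $\R^n$, for every $n\geq 1$. On the other hand, if universal quantification over partially overlapping regions is disallowed, then satisfiability over arbitrary collections of regions is \ExpTime-complete, even with the finer relations of \RCCE.
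\end{abstract}

\section{Introduction}

Let $\cM_5$ be the propositional modal language with the boxes $[\dr]$, $[\po]$, $[\pp]$ and $[\ppi]$; and let $W$ be a non-empty collection of non-empty regular closed subsets of $\R^n$, whose members we call \emph{regions}. Two distinct regions stand in exactly one of four relations: their interiors are disjoint ($\dr$), the first is a proper part of the second ($\pp$), the second is a proper part of the first ($\ppi$), or they partially overlap ($\po$). Together with equality, these are the \RCCF-relations. We interpret $\cM_5$ by assigning subsets of $W$ to the variables, and declaring $[r]\phi$ true at a region if $\phi$ is true at all regions to which it bears the relation $r$. The \emph{satisfiability problem} asks whether a given formula is true at some region, for some choice of $W$ and some assignment.

The problem arises in Qualitative Spatial Reasoning as soon as one wishes to state general facts about kinds of regions. For example, the formulas
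\[
\textit{country}\to[\po]\neg\textit{country},
\qquad
\textit{city}\to\dm{\pp}\textit{country}
\]
say that countries do not partially overlap and that each city lies in a country. Few languages for this purpose could be more modest. The language $\cM_5$ has no operations on regions, cannot speak of boundaries or of connectedness, and translates into first-order logic with two variables. It has therefore long been a natural candidate for a decidable logic that quantifies over regions.

One may also constrain $W$. We may require it to be finite or to consist of regions of a certain shape; or we may require it to be \emph{full}, that is, to contain all the boxes, all the convex regions or all the non-empty regular closed sets. Our results are the following. (\emph{i}) The satisfiability problem for $\cM_5$ is undecidable. This is so even if only $[\po]$ and $[\dr]$ are used, and remains so if $W$ must be finite, or must consist of intervals, boxes or balls. (\emph{ii}) Over the full collections just mentioned, the valid formulas are not recursively enumerable. Over the regular closed sets of $\R^n$, satisfiability is complete for the class $\Sigma^2_1$ of existential third-order arithmetic. (\emph{iii}) If $W$ is unconstrained and the box $[\po]$ is given up, satisfiability becomes decidable in exponential time, even for the relations of \RCCE. We begin by relating these results to earlier work.

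\subsection{Spatial logic without quantifiers}

The \RCCE-relations~\cite{EF91,RCC92} refine those of \RCCF~\cite{Bennett94} by recording whether boundaries meet. Disjointness is split into disconnection ($\dc$) and external contact ($\ec$), and proper parthood into its tangential ($\tpp$) and non-tangential ($\ntpp$) forms. For both sets of relations, satisfiability of quantifier-free formulas is \textsc{NP}-complete~\cite{RN99}.

Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev~\cite{KNPZ} showed how little need be added for decidability to be lost. With Boolean operations and a connectedness predicate, the quantifier-free logic of polyhedra in $\R^n$ is undecidable for each $n\geq 2$. Their proof is our point of departure. It cuts space into nested layers in two ways, one spelling a sequence of tiles for the Post correspondence problem and the other a word, and then compares the two along two tracks that run outwards through the layers. The layers are kept in order by topological means: they are connected, there are finitely many of them, and $\R^n$ is unicoherent.

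We borrow the plan of two layerings and two tracks, as well as the device of numbering layers cyclically. None of the topology is available in $\cM_5$. What takes its place is an elementary property of partial overlap (Lemma~\ref{lem:convex}): a sequence of regions, each partially overlapping the next, cannot skip a member of a nested family.

\subsection{Modal and description logics of regions}

Modal operators for topological relations were proposed by Cohn~\cite{Cohn93}; they are spatial counterparts of the interval operators of Halpern and Shoham~\cite{HS91}. Wessel~\cite{Wessel02,Wessel03} studied them in the form of description logics, and left open the decidability of \ALCI, which is our $\cM_5$.

The closest earlier work is that of Lutz and Wolter~\cite{LW06}. For the language $\cM_8$, based on \RCCE, they proved undecidability over arbitrary and over finite collections of regions, and $\Pi^1_1$-hardness of validity over full ones. For $\cM_5$ they proved undecidability only where the collection of regions is closed under suitable suprema. They left open the case of arbitrary collections, as well as the recursive enumerability of the $\cM_5$-logics of full collections; and they suggested dropping relations, such as $\po$, as a route to decidability. Results (\emph{i})--(\emph{iii}) address these three points in turn. Since $\cM_5$ is a fragment of $\cM_8$, our lower bounds apply to $\cM_8$ too, and determine its exact complexity over the regular closed sets of $\R^n$.

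The same structures occur in concurrency theory as prime event structures~\cite{NPW81}, where $\dr$ is conflict and $\po$ is concurrency. Penczek~\cite{Penczek88} studied a logic with operators for causality and conflict, and Mukund and Thiagarajan~\cite{MT92} axiomatized one that also has an operator for concurrency. It follows from (\emph{i}) that the latter is undecidable. Result (\emph{i}) should also be compared with the decidability of finite satisfiability for two-variable logic with one partial order~\cite{PH18}: adding a disjointness relation that is inherited by parts destroys that decidability. Finally, we recall an informal announcement by Wessel that \ALCI{} is decidable without universal restrictions on $\po$. We therefore claim no priority for the decidability assertion of (\emph{iii}) in the special case of \RCCF.

\subsection{Plan of the paper and summary of results}

Sec.~\ref{sec:prelim} fixes the semantics and the version of the Post correspondence problem that we use. Sec.~\ref{sec:layers} shows how a chain of regions can be divided into a discrete sequence of layers. In Sec.~\ref{sec:general} we prove undecidability: satisfiability is co-r.e.-complete over arbitrary structures and r.e.-complete over finite ones. Sec.~\ref{sec:full} contains the $\Sigma^1_1$-hardness and $\Sigma^2_1$-completeness results, and shows that the logic of the regular closed sets of arbitrary topological spaces is as hard as second-order logic. Sec.~\ref{sec:nopo} treats the language without $[\po]$.

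\section{Preliminaries}\label{sec:prelim}

\subsection{Frames}

A \emph{frame} is a triple $(W,\leq,\perp)$, where $W$ is a non-empty set of \emph{regions}, $\leq$ is a partial order on $W$, and $\perp$ is a symmetric, irreflexive relation such that
\begin{equation}\label{eq:frame}
x\leq y \ \text{ and } \ y\perp z \quad\text{imply}\quad x\perp z.
\end{equation}
We call $x$ and $y$ \emph{disjoint} if $x\perp y$; otherwise they \emph{overlap}. By~\eqref{eq:frame}, comparable regions overlap, and a region that overlaps $x$ overlaps every $y\geq x$. The relations $\dr$, $\pp$ and $\ppi$ are $\perp$, $<$ and $>$, respectively; and $x\PO y$ means that $x$ and $y$ overlap and are incomparable.

Any non-empty family of non-empty sets is a frame under inclusion and disjointness. Conversely, every frame is isomorphic to such a family, by the map
\[
x\ \mapsto\ \bigl\{\{u,v\}\mid u\leq x \text{ and } u \text{ overlaps } v\bigr\}.
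\]
The \RCCF{} composition table includes~\eqref{eq:frame} and the transitivity of $\pp$, and is valid in all families of sets. Hence frames are exactly the structures obeying that table, which is how the semantics is given in~\cite{Wessel03,LW06}.

The regular closed subsets of a topological space $S$ form a complete Boolean algebra, whose operations we write $+$, $\cdot$ and $\sum$. Its non-zero elements form a frame $\RC(S)$, in which $x\perp y$ means $x\cdot y=0$. A frame \emph{embeds} in another if it is isomorphic to a substructure of it. Every countable frame embeds in $\RC(\R^n)$: represent it by subsets of a countable set, and replace the points of that set by cubes $[2i,2i+1]^n$.

An \emph{interval frame} is a substructure of $\RC(\R)$ consisting of bounded intervals. For every $n\geq1$, it embeds in the frame of boxes of $\R^n$, by $I\mapsto I\times[0,1]^{n-1}$. It also embeds in the frame of balls, by taking the intervals to be diameters lying on a fixed line.

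An \emph{\RCCE-frame} is a frame with two further relations, ${\ll}\subseteq{<}$ and a symmetric relation $\dc\subseteq{\perp}$, such that
\begin{equation}\label{eq:frame8}
\begin{gathered}
x\leq x'\ll y'\leq y \ \text{ implies } \ x\ll y,\\
\text{each of } \ x\leq y\mathrel{\dc}z \ \text{ and } \ x\ll y\perp z \ \text{ implies } \ x\mathrel{\dc}z.
\end{gathered}
\end{equation}
We put $\ntpp={\ll}$, $\tpp={<}\setminus{\ll}$ and $\ec={\perp}\setminus\dc$, and write $\ntppi$ and $\tppi$ for the converses of the first two. These conditions restate the \RCCE{} composition table, as may be checked entry by entry. In $\RC(S)$, we take $x\ll y$ to mean that $x\neq y$ and $x$ lies in the interior of $y$, and $x\mathrel{\dc}y$ to mean $x\cap y=\emptyset$. By the representation theorem of~\cite{LW06}, every countable \RCCE-frame embeds in $\RC(\R^n)$, for every $n\geq1$.

\subsection{Modal languages}

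The formulas of $\cM_5$ are given by
\[
\phi \quad::=\quad v \ \mid\ \neg\phi_1 \ \mid\ \phi_1\wedge\phi_2 \ \mid\ [r]\phi_1,
\]
where $v$ is a variable and $r\in\{\dr,\po,\pp,\ppi\}$. We write $\dm{r}\phi$ for $\neg[r]\neg\phi$. The fragments $\cM(\po,\dr)$ and $\cM(\pp,\ppi)$ use only the relations named. The language $\cM_8$ has a box for each of the seven \RCCE-relations other than equality; the boxes of $\cM_5$ are definable in it.

A \emph{model} is a frame together with an assignment of sets of regions to the variables, and truth at a region is defined as usual. The universal modality $[\un]\phi$, which says that $\phi$ is true everywhere, is definable in $\cM_5$ as $\phi\wedge\bigwedge_r[r]\phi$. For a language $\cL$ and a frame or class of frames $\cK$, we denote by $\Sat(\cL,\cK)$ the set of $\cL$-formulas true at some region of some model over $\cK$.

Frames are defined by a first-order sentence. So satisfiability over all frames is co-r.e., and coincides with satisfiability over countable frames. It therefore coincides with the problem stated in the Introduction, whatever the dimension $n$. The same applies to \RCCE-frames.

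\subsection{Post correspondence problem}

We need a form of the problem of~\cite{Post46} that allows infinite solutions. An \emph{instance} $\pP$ consists of a finite set $T$ of \emph{tiles}, two distinct tiles $s,f\in T$, a finite alphabet $U$, and two maps $\pw^1,\pw^2$ from $T$ to non-empty words over $U$. These maps extend to finite and infinite words by concatenation. A \emph{candidate} is a word of the form $s\sigma f$ with $\sigma$ finite, or $s\sigma$ with $\sigma$ infinite, where neither $s$ nor $f$ occurs in $\sigma$. No candidate is a proper prefix of another. A candidate $\tau$ is a \emph{solution} if one of $\pw^1(\tau)$, $\pw^2(\tau)$ is a prefix of the other.

Our Turing machines may be non-deterministic. They start in state $z_0$ on a blank tape that is infinite to the right, move the head at every step, and have no instruction for the accepting state $z_{\mathrm{acc}}$. The next lemma is the textbook simulation.

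\begin{lemma}\label{lem:pcp}
From a machine $M$ one can compute an instance $\pP_M$ and a set of tiles $T_*$ such that\textup{:}
\textup{(}i\textup{)} $\pP_M$ has a finite solution if and only if $M$ has an accepting run\textup{;}
\textup{(}ii\textup{)} $\pP_M$ has an infinite solution if and only if $M$ has an infinite run\textup{;}
\textup{(}iii\textup{)} $\pP_M$ has a solution with infinitely many occurrences of tiles from $T_*$ if and only if $M$ has a run visiting $z_0$ infinitely often.
\end{lemma}
\begin{proof}
We write a tile $t$ as the pair $(\pw^1(t),\pw^2(t))$, and a configuration as a word with the state placed before the scanned symbol. Let $\sqcup$ be the blank. Take $s=(\#,\ \#z_0{\sqcup}\#)$ and $f=(z_{\mathrm{acc}},z_{\mathrm{acc}})$, a separator $(\#,\ {\sqcup}\#)$, and a copying tile $(x,x)$ for each tape symbol $x$. For an instruction that reads $x$ in state $z$, writes $y$ and enters state $z'$, take the tile $(zx,yz')$ if it moves right, and the tiles $(x'zx,z'x'y)$, for all tape symbols $x'$, if it moves left. Let $T_*$ consist of the instruction tiles with $z=z_0$.

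Suppose a prefix $\sigma$ of a solution satisfies $\pw^2(\sigma)=\pw^1(\sigma)C\#$ for a configuration $C$. The prefix $s$ does so for the initial configuration. The $\pw^1$-words of the tiles following $\sigma$ must match $C\#$. If the state of $C$ is $z_{\mathrm{acc}}$, these tiles are copying tiles followed by $f$. Otherwise, they are copying tiles, one tile of an applicable instruction, further copying tiles and the separator. They then yield a longer prefix with the same property, for the successor of $C$ under that instruction, padded with a blank. Thus every solution spells out an accepting or an infinite run, and every such run is spelt out by a solution.
\end{proof}

Among deterministic machines, those that accept and those that halt without accepting form two r.e.-complete, recursively inseparable sets. The set of non-deterministic machines having a run that visits $z_0$ infinitely often is $\Sigma^1_1$-complete~\cite{Harel86}.

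\section{Forcing sequences of layers in arbitrary frames}\label{sec:layers}

It is easy to say in $\cM_5$ that the regions satisfying a formula are nested: no two of them are disjoint or partially overlap. The difficulty is that a chain of regions may have any order type, and the language has no way of referring to the next region in it. In this section we obtain a successor relation on certain blocks of the chain. We work in a fixed, arbitrary frame.

\begin{lemma}\label{lem:convex}
Suppose that $p=p'$ or $p\PO p'$. If $a\leq b\leq a'$, $a\PO p$ and $a'\PO p'$, then $b\PO p$ or $b\PO p'$.
\end{lemma}
\begin{proof}
Since $a\leq b$ and $a\PO p$, the region $b$ overlaps $p$, and $b\nleq p$. So, unless $b\PO p$, we have $p<b$. In that case $b$ overlaps $p'$, because $p$ does. Further, $b\nleq p'$, since otherwise $p<p'$; and $p'\nleq b$, since otherwise $p'\leq a'$. Hence $b\PO p'$.
\end{proof}

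A \emph{coloured chain} is a set $Z$ of pairwise comparable regions, each of which is given a single colour. A \emph{layer} of $Z$ is a maximal convex subset of $(Z,\leq)$ whose members all have the same colour. The layers partition $Z$ and are linearly ordered. Two distinct layers are \emph{adjacent} if no layer lies between them. For any region $p$, let
\[
Z(p)=\{a\in Z\mid a\PO p\}.
\]
We call $p$ a \emph{probe} for $Z$ if $Z(p)$ is non-empty and its members all have the same colour, which we then call the colour of $p$.

\begin{lemma}\label{lem:probe}
Let $p$ and $p'$ be probes for a coloured chain $Z$.
\textup{(}i\textup{)} The set $Z(p)$ is included in a single layer, denoted $L(p)$.
\textup{(}ii\textup{)} If $p\PO p'$, then $L(p)$ and $L(p')$ are equal when $p$ and $p'$ have the same colour, and adjacent otherwise.
\textup{(}iii\textup{)} If $p\perp p'$, and both $p$ and $p'$ overlap every member of $Z$, then $L(p)=L(p')$ is the least layer of $Z$.
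\end{lemma}
\begin{proof}
(\emph{i}) By Lemma~\ref{lem:convex}, $Z(p)$ is convex.

(\emph{ii}) By the same lemma, $Z(p)\cup Z(p')$ is convex. If the colours agree, this set lies in one layer. Otherwise $L(p)\neq L(p')$. A member of a layer strictly between these two would belong to $Z(p)\cup Z(p')\subseteq L(p)\cup L(p')$, which is absurd.

(\emph{iii}) Let $a\in Z(p)$, and let $b\in Z$ with $b\leq a$. Then $b$ overlaps $p$, and $p\nleq b$. Also $b\nleq p$, because $b$ overlaps $p'$ and $p$ does not. So $b\in Z(p)$. Thus $Z(p)$ is a non-empty initial segment of $Z$; and so, by symmetry, is $Z(p')$.
\end{proof}

To tell the two neighbours of a layer apart, we take colours to be pairs consisting of a \emph{symbol} and a \emph{phase}, the latter being an element of $\Z_3$.

\begin{lemma}\label{lem:track}
Let $p_1,p_2,\dots$ be a finite or infinite sequence of probes for $Z$, each partially overlapping the next, such that $L(p_1)$ is the least layer. Suppose that, at each step, either the colour is unchanged or the phase increases by $1$. If the colour changes $h-1$ times between $p_1$ and $p_n$, then $L(p_n)$ is the $h$th layer of $Z$, counted from the bottom.
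\end{lemma}
\begin{proof}
Delete consecutive repetitions from $L(p_1),L(p_2),\dots$ to obtain $L_1,L_2,\dots$. By Lemma~\ref{lem:probe}~(\emph{ii}), the layer changes exactly when the colour does, and $L_{h+1}$ is adjacent to $L_h$. As $L_1$ is least, $L_2$ is its immediate successor. If $L_h$ is the immediate successor of $L_{h-1}$, then $L_{h+1}$ is either $L_{h-1}$ or the immediate successor of $L_h$. It is not $L_{h-1}$, since their phases differ by $2$.
\end{proof}

Hence any two such sequences of probes read the same sequence of symbols, for as long as both continue, even if the sequences have no region in common.

\section{Undecidability: the general case}\label{sec:general}

We can now prove our main result. Its first part concerns all frames, while its second part needs only intervals of the real line.

\begin{theorem}\label{thm:main}
From an instance $\pP$ one can compute an $\cM(\po,\dr)$-formula $\phi_\pP$ with the following properties.
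\textup{(}i\textup{)} If $\phi_\pP$ is satisfiable over some frame, then $\pP$ has a solution\textup{;} if the frame is finite, then $\pP$ has a finite solution.
\textup{(}ii\textup{)} If $\pP$ has a solution, then there is a countable interval frame $\mathfrak F$ such that $\phi_\pP$ is satisfiable over every frame in which $\mathfrak F$ embeds\textup{;} if the solution is finite, then $\mathfrak F$ can be taken to be finite.
\end{theorem}
\begin{proof}
There are four stages. In the first three we allow ourselves to require that a formula be true everywhere. The last expresses this requirement using $\po$ and $\dr$ alone.

\medskip\noindent
\textbf{Stage 1.} We set up two coloured chains, one for letters and one for tiles. Take variables $\fa_c$ for $c\in U\times\Z_3$ and $\fb_c$ for $c\in T\times\Z_3$, and let $\fa=\bigvee_c\fa_c$ and $\fb=\bigvee_c\fb_c$. If the formulas
\begin{align}
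&\bigl(\fa\to[\po]\neg\fa\wedge[\dr]\neg\fa\bigr)\ \wedge\ \bigl(\fb\to[\po]\neg\fb\wedge[\dr]\neg\fb\bigr),\label{eq:chain}\\
&\bigwedge_{c\neq c'}\neg(\fa_c\wedge\fa_{c'})\ \wedge\ \bigwedge_{c\neq c'}\neg(\fb_c\wedge\fb_{c'})\label{eq:colour}
\end{align}
are true everywhere, then the regions satisfying $\fa$ form a coloured chain $Z_\fa$, and those satisfying $\fb$ form a coloured chain $Z_\fb$.

Next come the two tracks. A \emph{label} is a tuple $q=(k,t,\ell,i,j)$ with $k\in\{1,2\}$, $t\in T$, $1\leq\ell\leq|\pw^k(t)|$ and $i,j\in\Z_3$. It stands for the $\ell$th position of the word $\pw^k(t)$. We put $\alpha(q)=\fa_{(u,i)}$, where $u$ is the letter in that position, and $\beta(q)=\fb_{(t,j)}$. The label is \emph{terminal} if $t=f$ and $\ell=|\pw^k(f)|$. Define
\begin{align*}
(k,t,\ell,i,j)&\rightsquigarrow(k,t,\ell+1,i+1,j) &&\text{if }\ell<|\pw^k(t)|,\\
(k,t,\ell,i,j)&\rightsquigarrow(k,t',1,i+1,j+1) &&\text{if }\ell=|\pw^k(t)|,\ t\neq f,\ t'\neq s.
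\end{align*}
Treating the labels as further variables, we write
\begin{align}
&\bigwedge_{q}\bigl(q\to\dm{\po}\fa\wedge[\po](\fa\to\alpha(q))\wedge\dm{\po}\fb\wedge[\po](\fb\to\beta(q))\bigr),\label{eq:probe}\\
&\bigwedge_{q\text{ not terminal}}\Bigl(q\to\dm{\po}\bigvee_{q\rightsquigarrow q'}q'\Bigr).\label{eq:next}
\end{align}
By~\eqref{eq:probe}, a region labelled $q$ is a probe for both chains, with the colours given by $\alpha(q)$ and $\beta(q)$. Let $\psi$ be the conjunction of~\eqref{eq:chain}--\eqref{eq:next}. Finally, with $q^k_1=(k,s,1,1,1)$, let
\[
\start\ =\ q^1_1\wedge[\dr]\neg(\fa\vee\fb)\wedge\dm{\dr}\bigl(q^2_1\wedge[\dr]\neg(\fa\vee\fb)\bigr).
\]
Call a model \emph{good} if $\psi$ is true everywhere in it and $\start$ is true somewhere.

\medskip\noindent
\textbf{Stage 2.} We extract a solution from a good model. By $\start$, there are disjoint regions $p^1_1$ and $p^2_1$, labelled $q^1_1$ and $q^2_1$, each of which overlaps every member of $Z_\fa\cup Z_\fb$. By Lemma~\ref{lem:probe}~(\emph{iii}), in each of the two chains, $L(p^1_1)=L(p^2_1)$ is the least layer.

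For $k=1,2$, use~\eqref{eq:next} to choose regions $p^k_2,p^k_3,\dots$ and labels $q^k_2,q^k_3,\dots$ true at them, such that $p^k_n\PO p^k_{n+1}$ and $q^k_n\rightsquigarrow q^k_{n+1}$. We stop if and when a terminal label is chosen. By the definition of $\rightsquigarrow$, there is a candidate $\tau^k$ such that these labels run through the positions of $\pw^k(\tau^k)$ in order.

Now apply Lemma~\ref{lem:track} to the sequence $p^k_1,p^k_2,\dots$. With respect to $Z_\fa$, the phase increases at every step. So the $n$th letter of $\pw^k(\tau^k)$, if it exists, is the symbol of the $n$th layer of $Z_\fa$. With respect to $Z_\fb$, the colour is constant within a tile, and the phase increases on passing to the next tile. So the $j$th tile of $\tau^k$, if it exists, is the symbol of the $j$th layer of $Z_\fb$.

The layers do not depend on $k$. Hence one of $\tau^1$, $\tau^2$ is a prefix of the other, and, being candidates, they are the same word $\tau$. Likewise, one of $\pw^1(\tau)$, $\pw^2(\tau)$ is a prefix of the other. Thus $\tau$ is a solution. If $\tau$ is infinite, then $Z_\fb$ has infinitely many layers, and the frame is infinite.

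\medskip\noindent
\textbf{Stage 3.} Conversely, let $\tau=t_1t_2\cdots$ be a solution. Let $u_1u_2\cdots$ be the longer of $\pw^1(\tau)$ and $\pw^2(\tau)$, or their common value if they are equal. For each position $j$ of $\tau$ and $1\leq\ell\leq\max_k|\pw^k(t_j)|$, put
\[
n^k(j,\ell)=|\pw^k(t_1\cdots t_{j-1})|+\min\bigl(\ell,|\pw^k(t_j)|\bigr).
\]
We use the following intervals (Fig.~\ref{fig:intervals}), where $n$ ranges over the positions of $u_1u_2\cdots$ in the case of $A_n$, and over those of $\pw^k(\tau)$ in the case of $P^k_n$:
\begin{align*}
A_n&=[-n,\,n], & B_{j,\ell}&=[-n^1(j,\ell),\ n^2(j,\ell)],\\
P^1_n&=[-n-\tfrac23,\,-n+\tfrac23], & P^2_n&=[n-\tfrac23,\,n+\tfrac23].
\end{align*}
Reading phases modulo $3$, make $\fa_{(u_n,n)}$ true at $A_n$ and $\fb_{(t_j,j)}$ true at $B_{j,\ell}$. If the $n$th position of $\pw^k(\tau)$ is the $\ell$th position of the factor $\pw^k(t_j)$, make the label $(k,t_j,\ell,n,j)$ true at $P^k_n$. In any frame containing a copy of these intervals, let the variables be false in all other cases.

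\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.2,yscale=0.38]\small
\foreach \x in {-3,-2,-1,1,2,3} \draw[dotted] (\x,-5.3)--(\x,4.7);
\foreach \n in {1,2,3} \draw[|-|] (-\n,\n+1)--(\n,\n+1) node[right] {$A_{\n}$};
\foreach \n/\y in {1/0,2/0.5,3/0}{
  \draw[ultra thick] (\n-0.667,\y)--(\n+0.667,\y);
  \draw[ultra thick] (-\n-0.667,\y)--(-\n+0.667,\y);}
\node at (-4.1,0.2) {$P^1_n$};
\node at (4.1,0.2) {$P^2_n$};
\draw[|-|] (-1,-1.5)--(1,-1.5) node[right] {$B_{1,1}$};
\draw[|-|] (-1,-2.5)--(2,-2.5) node[right] {$B_{1,2}$};
\draw[|-|] (-2,-3.5)--(3,-3.5) node[right] {$B_{2,1}$};
\draw[|-|] (-3,-4.5)--(3,-4.5) node[right] {$B_{2,2}$};
\end{tikzpicture}
\end{center}
\caption{The intervals for two tiles whose $\pw^1$-words have lengths $1,2$ and whose $\pw^2$-words have lengths $2,1$. They are displaced vertically for legibility.}\label{fig:intervals}
\end{figure}

The resulting model is good. The $A_n$ are distinct and nested, as are the $B_{j,\ell}$, which gives~\eqref{eq:chain} and~\eqref{eq:colour}. For positive integers $n^1$ and $n^2$, the interval $[-n^1,n^2]$ partially overlaps $P^k_n$ exactly when $n^k=n$. Moreover, as $\ell$ varies, $n^k(j,\ell)$ ranges over precisely the positions of the factor $\pw^k(t_j)$. This gives~\eqref{eq:probe}. Since $P^k_n\PO P^k_{n+1}$, we have~\eqref{eq:next}. Finally, $P^1_1$ and $P^2_1$ are disjoint, and both overlap $[-1,1]$, which is part of every $A_n$ and $B_{j,\ell}$. So $\start$ is true at $P^1_1$.

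\medskip\noindent
\textbf{Stage 4.} Take new variables $m$ and $m'$, and let $g=\dm{\dr}m\wedge[\dr]\neg m'$. Write $\chi^g$ for the result of substituting $v\wedge g$ for each variable $v$ in $\chi$, and define
\[
\phi_\pP\ =\ [\dr]\neg m\ \wedge\ \dm{\dr}m'\ \wedge\ [\dr]\psi^g\ \wedge\ [\po]\psi^g\ \wedge\ \dm{\dr}\start^g.
\]
Suppose that $\phi_\pP$ is true at $x$, and $g$ at $y$. If $x\leq y$, then an $m$-region disjoint from $y$ is disjoint from $x$. If $y\leq x$, then an $m'$-region disjoint from $x$ is disjoint from $y$. Both are impossible, so $x\perp y$ or $x\PO y$, and $\psi^g$ is true at $y$. Wherever $g$ is false, $\psi^g$ is true trivially. Thus, reinterpreting each variable $v$ of $\psi$ as $v\wedge g$ yields a good model, and (\emph{i}) follows from Stage~2.

For (\emph{ii}), move the intervals of Stage~3 into $(0,1)$ by an increasing homeomorphism from $\R$ onto $(0,1)$. Let $\mathfrak F$ consist of their images together with $[0,1]$ and $[2,3]$. In a frame containing a copy of $\mathfrak F$, take the good model of Stage~3, and make $m'$ true only at $[0,1]$ and $m$ true only at $[2,3]$. Then $g$ is true wherever a variable of $\psi$ is true, so the substitution has no effect. Hence $\phi_\pP$ is true at $[2,3]$.
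\end{proof}

\begin{corollary}\label{cor:main}
Satisfiability of $\cM_5$-formulas, equivalently of \ALCI-concepts, is co-r.e.-complete over all frames and r.e.-complete over finite frames. The same is true of $\cM(\po,\dr)$.
\end{corollary}
\begin{proof}
Let $M$ be deterministic and $\pP=\pP_M$. By Lemma~\ref{lem:pcp} and Theorem~\ref{thm:main}, $\phi_\pP$ is unsatisfiable exactly when $M$ halts without accepting, and is satisfiable over a finite frame exactly when $M$ accepts. The upper bounds are those of first-order logic.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $\cK$ be any class of frames such that every finite interval frame embeds in some member of $\cK$. Then $\Sat(\cM(\po,\dr),\cK)$ is undecidable.
\end{corollary}
\begin{proof}
With $M$ and $\pP$ as before, $\phi_\pP$ is satisfiable over $\cK$ if $M$ accepts, and unsatisfiable if $M$ halts without accepting. A decision procedure would separate these two sets of machines.
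\end{proof}

Corollary~\ref{cor:classes} covers arbitrary, finite and full collections of boxes, balls, convex sets, polyhedra or connected regions, in every dimension. It also covers every class of prime event structures that contains the finite ones. Indeed, reversing the causal order turns an event structure into a frame, with conflict as $\dr$ and concurrency as $\po$, and every finite frame arises in this way.

Over the class of all frames, neither of the two operators can be spared. Any symmetric, irreflexive relation is the relation $\po$ of some frame, and the relation $\dr$ of another, in each case with $\leq$ the identity. So either operator alone yields the decidable modal logic $\mathbf{KB}$.

\section{Undecidability: the case of full frames}\label{sec:full}

The formulas valid over all frames are at least recursively enumerable. We now show that this fails when all regions of a given kind are present.

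\subsection{Boxes, balls and convex sets}

Call a frame \emph{$\sigma$-complete} if every increasing sequence of regions that has an upper bound has a least upper bound. Every frame $\RC(S)$ is $\sigma$-complete. So are the frames of all boxes, all balls and all convex regions of $\R^n$, the least upper bound being the closure of the union. In such frames we can force the layers of a chain to have order type exactly $\omega$.

\begin{theorem}\label{thm:sigma11}
Let $\cK$ be a class of $\sigma$-complete frames such that every countable interval frame embeds in some member of $\cK$. Then $\Sat(\cM_5,\cK)$ is $\Sigma^1_1$-hard. In particular, the set of $\cM_5$-formulas valid over $\cK$ is not recursively enumerable.
\end{theorem}
\begin{proof}
Given a machine $M$, take $\pP_M$ and $T_*$ from Lemma~\ref{lem:pcp}, and construct $\psi$ and $\start$ as in the proof of Theorem~\ref{thm:main}. Let $\fb^s$ be the disjunction of the variables $\fb_{(s,j)}$, and $\fb^*$ that of the variables $\fb_{(t,j)}$ with $t\in T_*$. Let $\psi'$ be the conjunction of $\psi$ with
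\begin{align}
&\bigwedge_{q\text{ has tile }f}\neg q\ \ \wedge\bigwedge_{q\text{ has a tile other than }s}\Bigl(q\to\dm{\po}\bigvee_{q'\rightsquigarrow q}q'\Bigr),\label{eq:back}\\
&\bigl(\fb^s\to[\ppi](\fb\to\fb^s)\bigr)\ \wedge\ \bigl(\fb\to\dm{\pp}\fb^*\bigr),\label{eq:recur}\\
&\dm{\pp}\fb\wedge\dm{\ppi}\fb\wedge[\po]\neg\fb\wedge[\dr]\neg\fb\ \to\ \dm{\po}\bigvee_q q.\label{eq:nogap}
\end{align}
We claim that $\start\wedge[\un]\psi'$ is satisfiable over $\cK$ if and only if $\pP_M$ has a solution with infinitely many occurrences of tiles from $T_*$. The theorem then follows by Lemma~\ref{lem:pcp}~(\emph{iii}).

Given such a solution, take the model of Stage~3 over a suitable member of $\cK$. It plainly satisfies~\eqref{eq:back} and~\eqref{eq:recur}. A region $x$ satisfying the antecedent of~\eqref{eq:nogap} is comparable with all members of the $\omega$-chain $Z_\fb$, and has members of that chain on both sides. So $b\leq x\leq b'$ for two consecutive members $b$ and $b'$. Their right endpoints $n$ and $n'$ differ by at most $1$. By Lemma~\ref{lem:convex}, $x$ partially overlaps $P^2_n$ or $P^2_{n'}$, as required.

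Conversely, take a model of $\start\wedge[\un]\psi'$ over a $\sigma$-complete frame. Stage~2 yields a solution $t_1t_2\cdots$, which is infinite by~\eqref{eq:back}. The $j$th layer $L_j$ of $Z_\fb$ has the symbol $t_j$. It suffices to show that $Z_\fb$ has no layers besides the $L_j$, for then~\eqref{eq:recur} gives $t_j\in T_*$ for infinitely many $j$.

Suppose it has another, and pick $b_j\in L_j$ for each $j$. The increasing sequence $b_1,b_2,\dots$ is then bounded; let $x$ be its least upper bound. The members of the $L_j$ lie strictly below $x$, and every other member $b$ of $Z_\fb$ satisfies $x\leq b$. By~\eqref{eq:recur}, some member lies strictly above $x$. So, by~\eqref{eq:nogap}, $x\PO p$ for some region $p$ with a label $q$. Choose $b\in Z_\fb(p)\subseteq L(p)$.

If $L(p)=L_j$ for some $j$, then $b\leq b_{j+1}\leq x$. Lemma~\ref{lem:convex} now gives $b_{j+1}\in Z_\fb(p)\subseteq L_j$, which is false. So $L(p)$ lies above all the $L_j$. Since $t_2\neq s$, it follows from~\eqref{eq:recur} that the tile of $q$ is not $s$; and by~\eqref{eq:back} it is not $f$. Starting from $p$, apply~\eqref{eq:next} repeatedly until the next tile is reached, and likewise~\eqref{eq:back} until the previous tile is reached. By Lemma~\ref{lem:probe}~(\emph{ii}), this yields two layers adjacent to $L(p)$. Their phases differ, so one of them, say $L'$, is the immediate predecessor of $L(p)$.

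The layer $L'$ is none of the $L_j$, since the immediate successor of $L_j$ is $L_{j+1}$. Hence any $b'\in L'$ satisfies $x\leq b'\leq b$. By Lemma~\ref{lem:convex}, $b'\in Z_\fb(p)\subseteq L(p)$, a contradiction.
\end{proof}

\subsection{Regular closed sets}

Over $\RC(\R^n)$ we can determine the complexity exactly, using only $\pp$ and $\ppi$. Consider finite relational signatures containing a unary symbol $N$ and a binary symbol $\varepsilon$. Say that a structure $\mathfrak A$ is \emph{standard} if every subset of $N^{\mathfrak A}$ has the form $\{a\in N^{\mathfrak A}\mid a\mathrel{\varepsilon}b\}$ for some element $b$ of $\mathfrak A$.

In the next proof, tuples are represented by sums of regions, as in the reduction of $\mathbf{S5}^3$ in~\cite{LW06}. Equality is recovered by a device familiar from diagonal-free cylindric algebras~\cite{Johnson69,Maddux80}. The new step is to use infinite sums to force standardness.

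\begin{lemma}\label{lem:standard}
From a first-order sentence $\Phi$ in such a signature one can compute an $\cM(\pp,\ppi)$-formula $\theta_\Phi$ with the following properties.
\textup{(}i\textup{)} The formula $\theta_\Phi$ is satisfiable over some frame $\RC(S)$ if and only if $\Phi$ has a standard model.
\textup{(}ii\textup{)} If $\Phi$ has a standard model of cardinality at most $2^{\aleph_0}$ in which $N$ is countable, then $\theta_\Phi$ is satisfiable over $\RC(\R^n)$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Write $\dn\chi$ for $\chi\vee\dm{\ppi}\chi$, $\up\chi$ for $\chi\vee\dm{\pp}\chi$, and $\ov\chi$ for $\dn\up\chi$. Over $\RC(S)$, the formula $\ov\chi$ is true at the regions overlapping a $\chi$-region. Since there is a greatest region, $\neg\up\dn\neg\chi$ says that $\chi$ is true everywhere. We let $\theta_\Phi$ say that~\eqref{eq:sorts}--\eqref{eq:separate} below are true everywhere. As we list these formulas, we extract a standard model of $\Phi$ from an arbitrary model of them over $\RC(S)$.

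Let the variables of $\Phi$ be among $x_1,\dots,x_m$, where $m\geq3$. Let $h$ be the greatest arity in the signature, and $K=\{1,\dots,m+h\}$. Take a variable $d_i$ for each $i\in K$, and let $D_i$ be its extension; we call its members regions of \emph{sort} $i$. For distinct $i,j\in K$, write
\begin{equation}\label{eq:sorts}
\up\dn d_i\ \wedge\ (d_i\to[\ppi]\neg d_i)\ \wedge\ (d_i\to\neg\ov d_j).
\end{equation}
Thus the $D_i$ are non-empty antichains, and regions of different sorts are disjoint. For non-empty $I\subseteq K$, an \emph{$I$-sum} is a region $\sum_{i\in I}e_i$ with $e_i\in D_i$. The only members of $\bigcup_i D_i$ below an $I$-sum are its summands. Hence the $I$-sums are exactly the regions satisfying
\[
\Sum_I\ =\ \bigwedge_{i\in I}\dn d_i\ \wedge\ [\ppi]\neg\bigwedge_{i\in I}\dn d_i.
\]
Further, the formula
\[
\exists_i\chi\ =\ \dn\bigl(\Sum_{K\setminus\{i\}}\wedge\up(\Sum_K\wedge\chi)\bigr)
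\]
is true at a $K$-sum just in case $\chi$ is true at some $K$-sum differing from it in at most the $i$th summand.

Take a variable $v_=$. Say that two regions of different sorts are \emph{linked} if $v_=$ is true at their sum, and put $E_{i,j}=\dn(\Sum_{\{i,j\}}\wedge v_=)$. For pairwise distinct $i,j,k\in K$, write
\begin{equation}\label{eq:link}
\Sum_K\ \to\ \exists_jE_{i,j}\wedge(E_{i,j}\wedge E_{j,k}\to E_{i,k}).
\end{equation}
Every connected component of the graph of links then meets every $D_i$. We claim that two regions of different sorts in the same component are linked. If not, consider a shortest path between them. By~\eqref{eq:link}, no three consecutive vertices have three different sorts, so the path alternates between two sorts. As its ends have different sorts, it has at least four vertices; let $y_1,y_2,y_3,y_4$ be the first four. Choose $y$, of a third sort, linked to $y_1$. By~\eqref{eq:link}, $y$ is linked to $y_2$, hence to $y_3$, and hence to $y_4$. But then $y_1$ is linked to $y_4$, which shortens the path.

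Let the domain of $\mathfrak A$ be the set of components, and write $[e]$ for the component of $e$. For each $r$-ary symbol $R$, take a variable $v_R$. Let $R^{\mathfrak A}$ consist of the tuples $([e_1],\dots,[e_r])$ such that $e_l\in D_{m+l}$ for each $l$, and $v_R$ is true at $e_1+\dots+e_r$. We translate first-order formulas in the variables $x_1,\dots,x_m$ as follows, the translation commuting with the Boolean connectives:
\begin{gather*}
(x_i=x_i)^*=\top,\qquad (x_i=x_j)^*=E_{i,j}\ \ (i\neq j),\qquad(\exists x_i\,\chi)^*=\exists_i\chi^*,\\
R(x_{i_1},\dots,x_{i_r})^*=\exists_{m+1}\cdots\exists_{m+r}\Bigl(\bigwedge_{l=1}^rE_{i_l,m+l}\wedge\dn(\Sum_{\{m+1,\dots,m+r\}}\wedge v_R)\Bigr).
\end{gather*}
By induction, $\chi^*$ is true at a $K$-sum $\sum_i e_i$ if and only if $[e_1],\dots,[e_m]$ satisfy $\chi$ in $\mathfrak A$. So $\mathfrak A\models\Phi$ is secured by
\begin{equation}\label{eq:Phi}
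\Sum_K\to\Phi^*.
\end{equation}

It remains to make $\mathfrak A$ standard. If $\chi$ has exactly two free variables, $x_i$ and $x_j$, let $\pair{\chi}=\Sum_{\{i,j\}}\wedge\up(\Sum_K\wedge\chi^*)$. This formula is true at just those $\{i,j\}$-sums that represent pairs satisfying $\chi$. For $(i,j)=(1,2)$ and $(i,j)=(2,1)$, write
\begin{equation}\label{eq:disjoint}
\neg\bigl(\ov d_i\wedge\dn d_j\wedge\up\pair{N(x_i)\wedge x_i=x_j}\wedge\up\pair{N(x_i)\wedge x_i\neq x_j}\bigr).
\end{equation}
It follows that $e,e'\in D_i$ are disjoint whenever $[e]$ and $[e']$ are distinct elements of $N^{\mathfrak A}$. For otherwise~\eqref{eq:disjoint} fails at $e\cdot e'+e''$, where $e''\in D_j\cap[e]$. Our last formula is
\begin{multline}\label{eq:separate}
\neg\ov d_3\wedge\neg\dn\pair{N(x_1)\wedge x_1=x_2}\ \to\\
\up\bigl(\dn d_3\wedge\neg\dn\pair{N(x_1)\wedge\neg(x_1\mathrel{\varepsilon}x_3)}\wedge\neg\dn\pair{N(x_2)\wedge x_2\mathrel{\varepsilon}x_3}\bigr).
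\end{multline}
If $N^{\mathfrak A}$ is empty, $\mathfrak A$ is trivially standard. Otherwise, given $X\subseteq N^{\mathfrak A}$, consider the region
\[
y\ =\ \sum\{e\in D_1\mid[e]\in X\}\ +\ \sum\{e\in D_2\mid[e]\in N^{\mathfrak A}\setminus X\}.
\]
In a complete Boolean algebra, an element disjoint from all the terms of a sum is disjoint from the sum. So $y$ is disjoint from every member of $D_3$, from every $e\in D_1$ with $[e]\in N^{\mathfrak A}\setminus X$, and from every $e\in D_2$ with $[e]\in X$. Hence $y$ satisfies the antecedent of~\eqref{eq:separate}. Take $y'\geq y$ as in the consequent, and $e_3\in D_3$ below $y'$. Then $a\mathrel{\varepsilon}[e_3]$ holds for all $a\in X$ and fails for all $a\in N^{\mathfrak A}\setminus X$. Thus $\mathfrak A$ is standard.

Conversely, let $\mathfrak A$ be a standard model of $\Phi$ with domain $A$. We need regions $e_i(a)$, for $i\in K$ and $a\in A$, with three properties: $e_i(a)\perp e_j(b)$ whenever $i\neq j$; the regions $e_i(a)$ and $e_i(b)$ are incomparable whenever $a\neq b$; and they are disjoint whenever $a$ and $b$ are distinct elements of $N^{\mathfrak A}$. In the discrete space $K\times A$, singletons will do. Under the assumptions of (\emph{ii}), we can find such regions in $\R^n$. Divide the cubes $[2l,2l+1]^n$ into infinite families, two for each $i$. For $a\in N^{\mathfrak A}$, let the $e_i(a)$ be distinct cubes of the first family. For the remaining $a$, let them be the unions of pairwise incomparable, non-empty subfamilies of the second; there are $2^{\aleph_0}$ such subfamilies.

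Make $d_i$ true at the regions $e_i(a)$, make $v_=$ true at the sums $e_i(a)+e_j(a)$, and make $v_R$ true at the sums $e_{m+1}(a_1)+\dots+e_{m+r}(a_r)$ with $(a_1,\dots,a_r)\in R^{\mathfrak A}$. Then~\eqref{eq:sorts} and~\eqref{eq:link} hold. The structure extracted above is isomorphic to $\mathfrak A$, so~\eqref{eq:Phi} holds as well.

A region violating~\eqref{eq:disjoint} would include some $e_j(a)$, and would lie below both $e_i(a)+e_j(a)$ and $e_i(b)+e_j(a)$, for distinct $a,b\in N^{\mathfrak A}$. It would then equal $e_j(a)$, and so could not satisfy $\ov d_i$. Finally, let $y$ satisfy the antecedent of~\eqref{eq:separate}, and put $X=\{a\in N^{\mathfrak A}\mid e_1(a)\leq y\}$. Then $e_2(a)\nleq y$ for all $a\in X$. Choose $b$ with $X=\{a\in N^{\mathfrak A}\mid a\mathrel{\varepsilon}b\}$. The only region of sort $3$ below $y+e_3(b)$ is $e_3(b)$, and the regions of sorts $1$ and $2$ below it are below $y$. So $y+e_3(b)$ witnesses the consequent.
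\end{proof}

Recall that a set of natural numbers is $\Sigma^2_1$ if it is defined by a formula $\exists\mathcal X\,\gamma$, where $\mathcal X$ ranges over families of sets of natural numbers, and $\gamma$ is a formula of second-order arithmetic that may mention $\mathcal X$.

\begin{theorem}\label{thm:sigma21}
Let $\cL$ be any of $\cM(\pp,\ppi)$, $\cM_5$ and $\cM_8$. For all $n\geq1$, the problem $\Sat(\cL,\RC(\R^n))$ is $\Sigma^2_1$-complete. Satisfiability of $\cL$-formulas over the class of all frames $\RC(S)$ is many-one equivalent to satisfiability in full second-order logic.
\end{theorem}
\begin{proof}
A regular closed subset of $\R^n$ is determined by the set of rational balls it includes. The set of these codes, and the \RCCE-relations between them, are definable in second-order arithmetic. An assignment to finitely many variables is coded by a single family $\mathcal X$. This gives the upper bound.

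Given a sentence $\exists\mathcal X\,\gamma$, let $\Phi$ say the following, with each element $b$ standing for the set $\{a\in N\mid a\mathrel{\varepsilon}b\}$: the set $N$ carries relations satisfying the axioms for zero, successor, addition and multiplication; induction holds for the set represented by any $b$; a unary predicate $\mathcal X$ does not distinguish elements representing the same set; and $\gamma$ holds. In a standard model of $\Phi$, the set $N$ is a copy of the natural numbers and all its subsets are represented, so $\exists\mathcal X\,\gamma$ is true. Conversely, if that sentence is true, then $\Phi$ has a standard model as in Lemma~\ref{lem:standard}~(\emph{ii}). Hence it is true exactly when $\theta_\Phi$ is satisfiable over $\RC(\R^n)$.

Now let $\gamma$ be any relational second-order sentence. Let $\Phi$ say that a set $V$ is non-empty, that certain relations inject the relevant powers $V^r$ into $N$, and that $\gamma$ holds on $V$ when its relation variables range over the relations thus represented by elements. Then $\gamma$ is satisfiable if and only if $\Phi$ has a standard model, and Lemma~\ref{lem:standard}~(\emph{i}) applies. In the other direction, a second-order sentence can describe a set together with its power set, a topology on it, and an assignment satisfying a given modal formula.
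\end{proof}

The continuum hypothesis is equivalent to a $\Sigma^2_1$-sentence: the sets of natural numbers admit a linear order in which each has only countably many predecessors. So there is a formula mentioning only proper parthood that is satisfiable over the regular closed sets of the plane if and only if the continuum hypothesis holds.

\section{The language $\cM_8$ without $[\po]$}\label{sec:nopo}

We return to arbitrary collections of regions. The reduction of Sec.~\ref{sec:general} depends on the box $[\po]$, and we now show that this is unavoidable. Let $\cM_8^-$ consist of the formulas built from variables and negated variables using $\wedge$, $\vee$, $[\un]$, $\dm{\un}$, all the diamonds of $\cM_8$, and all its boxes except $[\po]$. The universal modality is here taken as primitive. The negation normal form of any $\cM_8$-formula not mentioning $\po$ belongs to $\cM_8^-$.

We use propositional dynamic logic with converse (CPDL), whose satisfiability problem is in \ExpTime~\cite{Vardi85,VW86}. Conditions such as~\eqref{eq:frame} and~\eqref{eq:frame8} can be captured by regular programs, as is usual for regular grammar logics~\cite{DN05}. The additional point is that $\tpp$ and $\ec$ are defined by excluding $\ntpp$ and $\dc$. We deal with this by moving any pair that would falsify a box for $\tpp$ or $\ec$ into $\ntpp$ or $\dc$, respectively.

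\begin{theorem}\label{thm:nopo}
Satisfiability of $\cM_8^-$-formulas over all \RCCE-frames, equivalently over all substructures of $\RC(\R^n)$ for any fixed $n\geq1$, is \ExpTime-complete.
\end{theorem}
\begin{proof}
Given $\phi$, take a new variable $p_\chi$ for each subformula $\chi$, and atomic programs $t$, $n$, $e$, $d$ and $o$. Write $\pi^-$ for the converse of a program $\pi$, and $\bar r$ for the converse of a relation $r$. For $r\in\{\tpp,\ec\}$, let
\[
\mathit{bad}_r(\pi)\ =\ \bigcup_{[r]\chi}\bigl(p_{[r]\chi}?\,;\pi\,;\neg p_\chi?\bigr)\ \cup\ \bigcup_{[\bar r]\chi}\bigl(\neg p_\chi?\,;\pi\,;p_{[\bar r]\chi}?\bigr),
\]
the unions being taken over subformulas of $\phi$. Define the programs
\begin{align*}
\mathit{LE}&=(t\cup n)^*,\qquad \mathit{LT}=(t\cup n)\,;\mathit{LE},\\
\mathit{DR}&=\mathit{LE}\,;(e\cup e^-\cup d\cup d^-)\,;\mathit{LE}^-,\\
\mathit{NT}&=\mathit{LE}\,;\bigl(n\cup\mathit{bad}_{\tpp}(\mathit{LT})\bigr)\,;\mathit{LE},\\
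\mathit{DC}&=\mathit{LE}\,;\bigl(d\cup d^-\cup\mathit{bad}_{\ec}(\mathit{DR})\cup(\mathit{NT};\mathit{DR})\cup(\mathit{DR};\mathit{NT}^-)\bigr)\,;\mathit{LE}^-,
\end{align*}
and let $\mathit{ALL}$ be the iteration of the union of all atomic programs and their converses. With each $r$ we associate programs as follows:
\[
\begin{array}{c|cccccccc}
r&\tpp&\tppi&\ntpp&\ntppi&\ec&\dc&\po&\un\\\hline
\pi^\lozenge_r&t&t^-&n&n^-&e&d&o&o\\
\pi^\square_r&t&t^-&\mathit{NT}&\mathit{NT}^-&e\cup e^-&\mathit{DC}&&\mathit{ALL}
\end{array}
\]
Let $\phi^\dagger=p_\phi\wedge[\mathit{ALL}]\delta$, where $\delta$ is the conjunction of the following formulas, for all subformulas of $\phi$ of the forms indicated:
\begin{gather*}
p_\chi\to\chi\ \ (\chi\text{ a literal}),\qquad
p_{\chi\wedge\chi'}\to p_\chi\wedge p_{\chi'},\qquad
p_{\chi\vee\chi'}\to p_\chi\vee p_{\chi'},\\
p_{\dm{r}\chi}\to\dm{\pi^\lozenge_r}p_\chi,\qquad
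p_{[r]\chi}\to[\pi^\square_r]p_\chi.
\end{gather*}
The size of $\phi^\dagger$ is polynomial in that of $\phi$. We show that the two are equisatisfiable.

Given a model of $\phi$, interpret $t$, $n$, $e$, $d$ as $\tpp$, $\ntpp$, $\ec$, $\dc$, and $o$ as the universal relation. Make each $p_\chi$ true exactly where $\chi$ is. Then $\mathit{LT}$ and $\mathit{DR}$ denote $<$ and $\perp$. No pair in $\mathit{bad}_r(\pi)$ belongs to $r$. So, by~\eqref{eq:frame8}, $\mathit{NT}$ is included in $\ntpp$, and $\mathit{DC}$ in $\dc$. Hence $\delta$ is true everywhere, and $\phi^\dagger$ is satisfied.

Conversely, take a countable model of $\phi^\dagger$. Unravel it from a state satisfying $\phi^\dagger$, following the atomic programs in both directions. This preserves CPDL-formulas, and yields a countable tree in which $\delta$ holds everywhere and every edge has a single direction and a single atomic label. Let $<$, $\perp$, $\ll$ and $\dc$ be the relations denoted in this tree by $\mathit{LT}$, $\mathit{DR}$, $\mathit{NT}$ and $\mathit{DC}$.

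An $\mathit{LT}$-walk follows edges forwards only, and so is a simple path. Thus $<$ is a strict partial order. A $\mathit{DR}$-walk makes exactly one step along an edge labelled $e$ or $d$, whereas a closed walk in a tree traverses each edge an even number of times. Thus $\perp$ is irreflexive. The other conditions on an \RCCE-frame are immediate from the form of the programs.

Next, we determine the relation between the ends of an edge from $x$ to $y$. Edges labelled $n$ and $d$ belong to $\ntpp$ and $\dc$ by definition. For the other labels, note that every walk between $x$ and $y$ uses the edge. If its label is $o$, then no such walk is an $\mathit{LT}$- or $\mathit{DR}$-walk, so $x\PO y$. If its label is $t$, then the edge itself is the only $\mathit{LT}$-walk from $x$ to $y$. By $\delta$, the pair $(x,y)$ is not in $\mathit{bad}_{\tpp}(\mathit{LT})$; so it is not in $\mathit{NT}$, and belongs to $\tpp$. If the label is $e$, then the edge itself is the only $\mathit{DR}$-walk from $x$ to $y$. By $\delta$, the pair is not in $\mathit{bad}_{\ec}(\mathit{DR})$; so it is not in $\mathit{DC}$, and belongs to $\ec$.

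It now follows by induction that $\chi$ is true wherever $p_\chi$ is. The previous paragraph deals with the diamonds. The boxes for $\ntpp$, $\ntppi$, $\dc$ and $\un$ are dealt with directly by $\delta$. Suppose that $p_{[\tpp]\chi}$ is true at $x$, and $x\mathrel{\tpp}y$. If $p_\chi$ were false at $y$, then $(x,y)$ would be in $\mathit{bad}_{\tpp}(\mathit{LT})$, and hence in $\ntpp$, which is impossible. The boxes for $\tppi$ and $\ec$ are treated in the same way. So $\phi$ is true at the root.

For the lower bound, we use the \ExpTime-hardness of the modal logic $\mathbf K$ with the universal modality~\cite{Hem96}. By unravelling, any satisfiable formula of that logic is satisfiable in a forest. Make the forest into an \RCCE-frame by letting $x<y$ when $y$ is a proper descendant of $x$, letting $x\ll y$ when $y$ is a descendant at distance at least $2$, and taking $\perp$ to be empty. Then $\tpp$ is the edge relation. So reading the box of $\mathbf K$ as $[\tpp]$ is a reduction.
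\end{proof}

Every frame becomes an \RCCE-frame on taking $\ll$ and $\dc$ to be empty, so the corresponding fragment of $\cM_5$ is decidable too. By Theorem~\ref{thm:sigma21}, however, no such relief is available when all regular closed sets must be present. Two questions remain. We do not know whether satisfiability over all frames is decidable when $\po$, $\pp$ and $\ppi$ are kept and $\dr$ is dropped. Nor do we know the exact complexity of $\cM_5$ over the full frames of boxes and of convex regions, for which our arguments give the bounds $\Sigma^1_1$ and $\Sigma^2_1$.

\end{document}
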